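\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\BoC}{\mathbf{C}}
\newcommand{\BoN}{\mathbf{N}}
\newcommand{\BoQ}{\mathbf{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\FE}{\mathfrak{E}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\FY}{\mathfrak{Y}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SK}{\mathscr{K}}
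\newcommand{\Ss}{\mathscr{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\JH}{\mathtt{JH}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\pH}{{}^{\mathfrak{p}}\mathcal{H}}
\newcommand{\ptau}{{}^{\mathfrak{p}}\tau}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Sym}{Sym}

\title[Freeness of BPS algebras by a dimension count]{Freeness of BPS algebras for totally negative $2$-Calabi--Yau categories by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davison, Hennecart and Schlegel Mejia proved that the BPS algebra of a totally negative $2$-Calabi--Yau category is freely generated by the intersection complexes of the moduli spaces containing simple objects. We give a short proof of this theorem, in the same generality and at the level of mixed Hodge modules. A dimension estimate for the fibres of the semisimplification morphism shows that only sums of pairwise non-isomorphic simple objects contribute to the BPS algebra. Over a sum of $n$ such objects the fibre has $n!$ irreducible components, and their classes are the $n!$ words of the free algebra. We also deduce the PBW theorem for the full cohomological Hall algebra, by a computation with linear subspaces of a torus representation.
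\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\CA$ be a $2$-Calabi--Yau (2CY) Abelian category with Euler form $\chi$, and let $\JH\colon\FM\to\CM$ be the morphism from its stack of objects to its good moduli space. The complex
\[
\SA\coloneqq\bigoplus_{a\in\pi_0(\CM)}\JH_*(\mathbb{D}\BoQ_{\FM_a})[\chi(a,a)]
\]
is an algebra for the convolution product $\boxdot$ on $\CM$, called the relative cohomological Hall algebra (CoHA). Its global sections compute the Borel--Moore homology of $\FM$. Its zeroth perverse cohomology $\BPS_{\Alg}\coloneqq\pH^0(\SA)$ is the \emph{BPS algebra}.

Davison's decomposition theorem \cite{Dav24} says that $\SA$ is a sum of shifted simple perverse sheaves, but it does not say which ones occur. They were determined in \cite{DHS22} when $\CA$ is \emph{totally negative}, meaning that $\chi(M,N)<0$ for all nonzero $M$ and $N$. This covers semistable Higgs bundles of fixed finite slope and local systems on curves of genus at least two, and representations of preprojective algebras of totally negative quivers. The answer leads in \cite{DHS22} to a nonabelian Hodge isomorphism for stacks and to the positivity of cuspidal polynomials of totally negative quivers. The purpose of this paper is to obtain that answer by a more direct route.

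\subsection{The main results}
We work under the hypotheses of \cite{DHS22}, which are listed in \S\ref{sec:setup}. Let $\Sigma\subset\pi_0(\CM)$ be the set of components containing a simple object, and put
\[
\CG\coloneqq\bigoplus_{a\in\Sigma}\IC(\CM_a).
\]

\subsubsection{Freeness of the BPS algebra}
The perverse sheaf $\CG$ is canonically a summand of $\BPS_{\Alg}$, so the Hall product extends its inclusion to the free algebra on $\CG$.

\begin{theorem}[\cite{DHS22}; proved in \S\ref{sec:free}]\label{thm:free}
Let $\CA$ be a totally negative 2CY category satisfying Assumptions \ref{a:proper}--\ref{a:cy} and \ref{a:assoc}. Then
\[
\Phi\colon\Free_{\boxdot\text{-}\Alg}(\CG)=\bigoplus_{n\geq0}\CG^{\boxdot n}\longrightarrow\BPS_{\Alg}
\]
is an isomorphism of algebras, both in perverse sheaves and in mixed Hodge modules on $\CM$.
\end{theorem}

Here is the argument. A simple summand of $\BPS_{\Alg}$ with support $Z$ forces the fibre of $\JH$ over a general point $x\in Z$ to be large. Removing one simple quotient at a time gives an upper bound on the dimension of that fibre. The two bounds are compatible only if $x=F_1\oplus\dots\oplus F_n$ with the $F_i$ simple and pairwise non-isomorphic. In that case the fibre has one irreducible component for each order in which the $F_i$ can appear in a composition series, and the class of this component is the corresponding product of generators.

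\subsubsection{PBW isomorphism for the CoHA}
Choose a bilinear form $\psi$ with $\psi(a,b)+\psi(b,a)\equiv\chi(a,b)\pmod 2$. Write $\SA^\psi$ for $\SA$ with the product in degrees $(a,b)$ multiplied by $(-1)^{\psi(a,b)}$. Commutators in $\SA^\psi$ give a morphism from $\BPS_{\Lie}\coloneqq\Free_{\boxdot\text{-}\Lie}(\CG)$ to $\SA^\psi$. The first Chern class $u$ of a positive determinant line bundle gives an action of $\BoQ[u]=\HO^*(\B\BoC^*,\BoQ)$ on $\SA^\psi$.

\begin{theorem}[\cite{DHS22}; proved in \S\ref{sec:pbw}]\label{thm:pbw}
Suppose in addition that Assumption \ref{a:det} holds. Then the morphism
\[
\tilde\Phi\colon\Sym_\boxdot\big(\BPS_{\Lie}\otimes\BoQ[u]\big)\longrightarrow\SA^\psi
\]
given by multiplying symmetric tensors is an isomorphism of complexes of mixed Hodge modules.
\end{theorem}

Taking derived global sections gives the corresponding statements for the absolute BPS algebra and CoHA, with their mixed Hodge structures.

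\subsection{Relation to earlier work}
The proof of Theorem \ref{thm:free} in \cite{DHS22} first reduces to preprojective algebras, by comparing Hall products on the fibres of $\JH$. It then runs an induction over quivers and dimension vectors. The inductive step rests on the identification of the degree zero strictly seminilpotent CoHA with the enveloping algebra of the positive part of a Borcherds--Bozec Lie algebra \cite{Boz16,Hen24}. That identification is also essential to the extension to arbitrary 2CY categories in \cite{DHS23}. We use none of these steps, and the proof takes place in $\CA$ itself.

We keep two inputs from \cite{Dav24}: the local neighbourhood theorem and the decomposition theorem. Both are used in \cite{DHS22}, and they are needed already to define $\Phi$. For Theorem \ref{thm:pbw}, and only there, we also use cohomological integrality for preprojective algebras \cite{DM20,Dav23}, as does \cite{DHS22}. We need it only as an isomorphism of complexes, without any product or Lie bracket. From \cite{DHS22} we take the setting and the definition of the Hall product.

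The ingredients of our argument have clear antecedents. The dimension estimate follows Crawley-Boevey \cite[\S\S5--6]{CB03}, who partially extended a theorem of Lusztig \cite{Lus91}. For preprojective algebras, Proposition \ref{prop:dim} can be extracted from \cite[Lemma 6.2]{CB03}. Budur \cite{Bud18} and Vernet \cite{Ver22} applied these estimates to rational singularities of moment maps, the latter for totally negative quivers. Reading multiplicities from the top homology of fibres is the method of Borho and MacPherson \cite{BM83}, and Meinhardt and Reineke \cite{MR19} used fibre dimensions in a similar way for smooth stacks of quiver representations. The computation in \S\ref{sec:indep} is an elementary instance of the localised coproduct of \cite{Dav17}, which also enters the PBW theorem of \cite{DM20}. What we add is the observation that, for a totally negative category, the estimate and its equality case determine the whole BPS algebra and reduce the PBW theorem to this torus computation.

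\subsection{Conventions and notations}
\begin{itemize}
\item We work over $\BoC$, with rational coefficients. All functors are derived. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$.
\item A point $x\in\CM$ is a closed point, identified with a semisimple object, and $i_x$ is its inclusion. We call $x$ \emph{multiplicity-free} if its simple summands are pairwise non-isomorphic. A \emph{general} point of an irreducible variety is any point of a suitable dense open subset.
\item The morphisms $\Phi$ and $\tilde\Phi$ are defined for mixed Hodge modules. The forgetful functor to constructible complexes detects isomorphisms, so we argue with constructible complexes throughout.
\end{itemize}

\section{Moduli stacks of objects in $2$-Calabi--Yau categories}

\subsection{Geometric setup}\label{sec:setup}
Let $\SC$ be a $\BoC$-linear dg-category and $\CA\subset\HO^0(\SC)$ an admissible Abelian subcategory of finite length. Its objects are parametrised by an Artin stack $\FM$, the classical truncation of an open substack of the moduli of objects of $\SC$. On the stack $\mathfrak{Exact}$ of sequences $0\to M'\to M\to M''\to0$, let $p$ record $M$ and let $q$ record $(M',M'')$. The following hypotheses are numbered as in \cite{DHS22}.

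\begin{assumption}\label{a:proper}
The morphism $p$ is proper and representable.
\end{assumption}

\begin{assumption}\label{a:q}
The stack $\FM$ has the resolution property. On each component of $\FM\times\FM$, the complex $\RHom(M'',M')[1]$ is represented by vector bundles in degrees $-1,0,1$, and $q$ is its classical total space.
\end{assumption}

\begin{assumption}\label{a:gms}
There is a good moduli space $\JH\colon\FM\to\CM$, whose connected components are separated schemes of finite type.
\end{assumption}

\begin{assumption}\label{a:finite}
The direct sum morphism $\oplus\colon\CM\times\CM\to\CM$ is finite.
\end{assumption}

\begin{assumption}\label{a:cy}
The full dg-subcategory of $\SC$ on any finite set of simple objects of $\CA$ has a right 2CY structure in the sense of \cite{BD19}.
\end{assumption}

\begin{assumption}\label{a:det}
We are given a line bundle $\CL$ on $\FM$ on whose fibre at each nonzero semisimple object the scalar automorphisms act with nonzero weight.
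\end{assumption}

\begin{assumption}\label{a:assoc}
The Hall product (\S\ref{sec:product}) is associative.
\end{assumption}

The morphism $\JH$ sends an object to its semisimplification. The form $\chi$ is locally constant, and the fibre of $q$ over $(M',M'')$ is the stack $\Ext^1(M'',M')/\Hom(M'',M')$. A right 2CY structure extends to the triangulated hull, and every object lies in the triangulated hull of its composition factors. So we have Serre duality:
\begin{equation}\label{eq:serre}
\Ext^i(M,N)\cong\Ext^{2-i}(N,M)^\vee\qquad(M,N\in\CA).
\end{equation}

The convolution product is $\SK\boxdot\SK'=\oplus_*(\SK\boxtimes\SK')$. By Assumption \ref{a:finite} it is perverse exact, and
\begin{equation}\label{eq:conv}
i_x^!(\SK\boxdot\SK')=\bigoplus_{y\oplus z=x}i_y^!\SK\otimes i_z^!\SK'.
\end{equation}
The same formula holds for stalks.

\subsection{The local neighbourhood theorem and the decomposition theorem}

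\begin{theorem}[{\cite[Theorem 5.11]{Dav24}}]\label{thm:local}
Let $x=\bigoplus_{i=1}^rF_i^{\oplus m_i}$ with the $F_i$ simple and pairwise non-isomorphic. Let $Q$ be a quiver whose double has $\ext^1(F_j,F_i)$ arrows from $j$ to $i$, and let $\mu$ be its moment map in dimension $\mm=(m_i)$. Over analytic neighbourhoods of $x$ and $0$, the morphism $\JH$ is isomorphic to $\mu^{-1}(0)/\GL_\mm\to\mu^{-1}(0)/\!\!/\GL_\mm$, compatibly with the identification $\Aut(x)=\GL_\mm$.
\end{theorem}

\begin{theorem}[{\cite[Theorems B and 6.1]{Dav24}, \cite[Theorem A]{Dav25}}]\label{thm:dec}
The complex $\SA$ underlies a pure complex of mixed Hodge modules. There is an isomorphism $\SA\cong\bigoplus_{k\geq0}\pH^k(\SA)[-k]$, and each $\pH^k(\SA)$ is semisimple.
\end{theorem}

By Theorem \ref{thm:local}, the locus $\CM^s$ of simple objects is open and smooth, of dimension $2-\chi(F,F)$ at $F$, and $\JH$ is a $\BoC^*$-gerbe over it. The reduced varieties $\mu^{-1}(0)/\!\!/\GL_\mm$ are normal \cite[Theorem 1.1]{CB03}, so every connected component $\CM_a$ is irreducible. Thus $\CG$ is the intermediate extension of $\BPS_{\Alg}|_{\CM^s}$. By Theorem \ref{thm:dec} it is canonically a summand of $\BPS_{\Alg}$, which is itself a summand of $\SA$.

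\subsection{The CoHA product}\label{sec:product}
The product $\SA\boxdot\SA\to\SA$ is virtual pullback along $q$ followed by proper pushforward along $p$ \cite{KV23,DHS22}. Given a complex $\mathcal{C}^{-1}\to\mathcal{C}^0\to\mathcal{C}^1$ as in Assumption \ref{a:q}, virtual pullback is smooth pullback to $\mathcal{C}^0/\mathcal{C}^{-1}$ followed by the refined Gysin map for the induced section of $\mathcal{C}^1$. We only need it in a case where nothing virtual happens.

\begin{lemma}\label{lem:flags}
Consider the stack of flags $0=M_0\subset\dots\subset M_n$ whose subquotients are simple and pairwise non-isomorphic. The morphism $q_n$ recording the subquotients is a tower of vector bundles with fibres $\Ext^1(M_k/M_{k-1},M_{k-1})$. Over such tuples of simple objects, the $n$-fold Hall product is smooth pullback along $q_n$ followed by pushforward along the morphism recording $M_n$.
\end{lemma}

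\begin{proof}
If $M'$ and $M''$ have no composition factor in common, there are no nonzero morphisms between them. By \eqref{eq:serre}, $\RHom(M'',M')$ is then concentrated in degree one. On the open substack of $\FM\times\FM$ where this holds, $\mathcal{C}^{-1}\to\mathcal{C}^0$ is fibrewise injective and $\mathcal{C}^0\to\mathcal{C}^1$ is surjective. So there $q$ is the vector bundle $\Ext^1(M'',M')$, and virtual pullback is smooth pullback. Now iterate, using that smooth pullback commutes with proper pushforward.
\end{proof}

\section{The fibres of the semisimplification morphism}
Let $x=\bigoplus_{i=1}^rF_i^{\oplus m_i}$, with the $F_i$ simple and pairwise non-isomorphic and all $m_i\geq1$. Let $\FN_x$ be the reduced fibre $\JH^{-1}(x)$, and put
\[
c(x)\coloneqq\frac12\Big(\sum_{i}m_i\,\chi(F_i,F_i)-\chi(x,x)\Big),\qquad d(x)\coloneqq\sum_{i}\big(2-\chi(F_i,F_i)\big).
\]
For $F$ simple we have $c(x'\oplus F)=c(x')-\chi(F,x')$. The number $d(x)$ counts the parameters in deformations of the $F_i$.

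\subsection{The dimension estimate}

\begin{proposition}\label{prop:dim}
We have $\dim\FN_x\leq c(x)-r$.
\end{proposition}

\begin{proof}
For $M\in\CA$ set
\[
\nu(M)\coloneqq\sum_F\max\big(1,\hom(M,F)\big),
\]
where $F$ runs over the isomorphism classes of composition factors of $M$. We have $\nu\geq r$ on $\FN_x$, and the functions $\hom(-,F_i)$ are constructible. So it suffices to prove the following. \emph{If $\FY\subset\FN_x$ is locally closed and all the $\hom(M,F_i)$ are constant for $M\in\FY$, then $\dim\FY\leq c(x)-\nu(M)$.}

We use induction on the length of $x$, the case $x=0$ being clear. Choose $F$ among the $F_i$ with $h\coloneqq\hom(M,F)>0$ on $\FY$, and write $x=x'\oplus F$. Let $\FE$ be the stack of sequences $0\to M'\to M\to M''\to0$ with $M\in\FY$ and $M''\cong F$. The points of its fibre over $M$ are parametrised by $\mathbf{P}\Hom(M,F)$, so
\[
\dim\FE=\dim\FY+h-1.
\]
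Cut $\FN_{x'}$ into finitely many locally closed pieces on which all the $\hom(M',F_i)$ are constant. Let $\FY'$ be a piece over which $\FE$ attains its dimension, and put $h'\coloneqq\hom(M',F)$ for $M'\in\FY'$. By \eqref{eq:serre}, the fibres of $q$ over $\FY'\times\FN_F$ have dimension
\[
\ext^1(F,M')-\hom(F,M')=-\chi(F,x')+h'.
\]
As $\FN_F=\B\BoC^*$ has dimension $-1$, the inductive hypothesis gives
\[
\dim\FE\leq\big(c(x')-\nu(M')\big)-1-\chi(F,x')+h'=c(x)-\nu(M')+h'-1.
\]
Hence $\dim\FY\leq c(x)-(\nu(M')-h'+h)$.

It remains to see that $\nu(M)-h\leq\nu(M')-h'$ for a sequence in $\FE$ lying over $\FY'$. If $F_i\not\cong F$, the restriction map $\Hom(M,F_i)\to\Hom(M',F_i)$ is injective, because $\Hom(F,F_i)=0$. Therefore
\[
\nu(M)-h=\sum_{F_i\not\cong F}\max\big(1,\hom(M,F_i)\big)\leq\sum_{F_i\not\cong F}\max\big(1,\hom(M',F_i)\big)\leq\nu(M')-h'.\qedhere
\]
\end{proof}

From now on $\CA$ is totally negative. By base change,
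\begin{equation}\label{eq:costalk}
\HO^k(i_x^!\SA)=\HO^{\BM}_{-k-\chi(x,x)}(\FN_x,\BoQ).
\end{equation}

\begin{corollary}\label{cor:vanish}
If $\HO^k(i_x^!\SA)\neq0$ and $k\leq d(x)$, then $k=d(x)$ and $x$ is multiplicity-free.
\end{corollary}

\begin{proof}
By \eqref{eq:costalk} and Proposition \ref{prop:dim} we have $-k-\chi(x,x)\leq2c(x)-2r$. This says
\[
k\geq d(x)-\sum_i(m_i-1)\,\chi(F_i,F_i),
\]
and every $\chi(F_i,F_i)$ is negative.
\end{proof}

\subsection{Multiplicity-free fibres}

\begin{proposition}\label{prop:words}
Let $x=F_1\oplus\dots\oplus F_n$ be multiplicity-free. Then the Hall product $\CG^{\boxdot n}\to\SA$ induces an isomorphism
\[
\HO^{d(x)}(i_x^!\CG^{\boxdot n})\xrightarrow{\ \sim\ }\HO^{d(x)}(i_x^!\SA).
\]
\end{proposition}

\begin{proof}
The costalk of $\CG$ at $F_i$ is one-dimensional, in degree $2-\chi(F_i,F_i)$. It is spanned by an element $e_i$ which maps to the fundamental class of $\FN_{F_i}$. The only ways to write $x$ as an ordered sum of $n$ nonzero objects are the orderings $\sigma$ of the $F_i$. So by \eqref{eq:conv} the source has as a basis the $n!$ words $e_\sigma=e_{\sigma(1)}\cdots e_{\sigma(n)}$.

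Let $\FF_\sigma$ be the stack of flags with $M_k/M_{k-1}\cong F_{\sigma(k)}$. By Lemma \ref{lem:flags} it is a tower of vector bundles over $(\B\BoC^*)^n$. It is therefore irreducible, of dimension
\[
-\sum_{i<j}\chi(F_i,F_j)-n=c(x)-n.
\]
The morphism $\FF_\sigma\to\FN_x$ is proper and representable. It is also injective, since $M_{k-1}$ is the kernel of the nonzero map $M_k\to F_{\sigma(k)}$, which is unique up to scalars. So its image $\Lambda_\sigma$ is closed and irreducible of dimension $c(x)-n$, and by Lemma \ref{lem:flags} the word $e_\sigma$ maps to $[\Lambda_\sigma]$.

Every object has a composition series, so the $\Lambda_\sigma$ cover $\FN_x$. We check that they are pairwise distinct. For $i\neq j$ we have $\ext^1(F_j,F_i)=-\chi(F_j,F_i)>0$, so there is a nonsplit extension $0\to F_i\to N\to F_j\to0$. Its only proper nonzero subobject is $F_i$. Hence $N\oplus\bigoplus_{l\neq i,j}F_l$ lies in $\Lambda_\sigma$ if and only if $i$ precedes $j$ in $\sigma$, and so $\Lambda_\sigma$ determines $\sigma$.

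The $\Lambda_\sigma$ are thus the irreducible components of $\FN_x$. Their classes form a basis of the top homology $\HO^{\BM}_{2c(x)-2n}(\FN_x,\BoQ)$, which is $\HO^{d(x)}(i_x^!\SA)$ by \eqref{eq:costalk}.
\end{proof}

\section{Freeness of the BPS algebra}\label{sec:free}

\begin{lemma}\label{lem:supp}
Let $Z\subset\CM$ be closed and irreducible, and let $x\in Z$ be general.
\begin{enumerate}
\item We have $\dim Z\leq d(x)$.
\item The perverse sheaf $\CG^{\boxdot n}$ is semisimple. If $Z$ is the support of one of its simple summands, then $x$ is multiplicity-free of length $n$, and $\dim Z=d(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By total negativity, an object of class $a$ has length at most $\sqrt{-\chi(a,a)}$. Together with the finiteness of $\oplus$, this shows that $\CM_a$ is a finite union of constructible sets of the form
\[
\Big\{\textstyle\bigoplus_iF_i^{\oplus m_i}\ :\ F_i\in\CM^s_{a_i}\text{ pairwise distinct}\Big\}.
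\]
On such a set $d$ is constant and bounds the dimension. One of these sets contains a dense open subset of $Z$.

(2) The direct image of $\IC(\CM_{a_1}\times\dots\times\CM_{a_n})$ under the finite morphism $\oplus$ is the intermediate extension of a local system with finite monodromy on a dense open subset of the image. So it is semisimple, and all its summands have this image as their support. For $a_i\in\Sigma$ the variety $\CM_{a_i}$ has positive dimension $2-\chi(a_i,a_i)$. A general point of the product is therefore a tuple of pairwise distinct simple objects, and the image has dimension $d(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The source and target of $\Phi$ are semisimple, by Lemma \ref{lem:supp} and Theorem \ref{thm:dec}. If $\CK$ is a simple perverse sheaf with support $Z$, then $\HO^{\dim Z}(i_x^!\CK)\neq0$ for general $x\in Z$. In both steps below, $Z$ is the support of $\CK$ and $x\in Z$ is general.

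\emph{Injectivity.} Suppose that $\CK$ is a simple summand of the kernel. By Lemma \ref{lem:supp}(2), $x$ is multiplicity-free and $\dim Z=d(x)$. Moreover $\CK$ is contained in $\CG^{\boxdot n}$ for $n$ the length of $x$, since no other power has a summand with support $Z$. Then $\HO^{d(x)}(i_x^!\CK)$ is a nonzero subspace of $\HO^{d(x)}(i_x^!\CG^{\boxdot n})$ which maps to zero in $\HO^{d(x)}(i_x^!\SA)$. This contradicts Proposition \ref{prop:words}.

\emph{Surjectivity.} Suppose that $\CK$ is a simple summand of the cokernel, and put $k=\dim Z$. By Theorem \ref{thm:dec} there is a split surjection $\SA\to\CK$ whose composite with every $\CG^{\boxdot n}\to\SA$ is zero. So $\HO^k(i_x^!\SA)$ has a nonzero quotient in which all products of generators vanish. Lemma \ref{lem:supp}(1) gives $k\leq d(x)$. By Corollary \ref{cor:vanish}, $k=d(x)$ and $x$ is multiplicity-free. But then products of generators span $\HO^k(i_x^!\SA)$ by Proposition \ref{prop:words}, a contradiction.
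\end{proof}

The morphism $\Phi^\psi$ defined with the twisted product differs from $\Phi$ by a sign on each summand $\IC(\CM_{a_1})\boxdot\dots\boxdot\IC(\CM_{a_n})$. So it is an isomorphism too.

\section{PBW theorem for the CoHA}\label{sec:pbw}
Write $\Ss\coloneqq\Sym_\boxdot(\BPS_{\Lie}\otimes\BoQ[u])$, and let $\Ss_n$ be its part of degree $n$ in $\CG$. Then
\[
\Ss_n=\bigoplus_{k\geq0}\Ss_{n,k}[-2k],
\]
where $\Ss_{n,k}$ is a summand of a finite sum of copies of $\CG^{\boxdot n}$. We show that $\Ss$ and $\SA$ have the same size, and that $\tilde\Phi$ is injective on perverse cohomology.

\subsection{Comparison of graded dimensions}
Let $\SA_{\Pi_Q}$ be the complex $\SA$ for the category of finite-dimensional representations of the preprojective algebra of a quiver $Q$.

\begin{theorem}[{\cite{DM20,Dav23}; see also \cite[\S4]{Dav25}}]\label{thm:int}
There is a perverse sheaf $\CP_Q$ on the moduli space of semisimple $\Pi_Q$-modules, supported in nonzero dimension vectors, and an isomorphism of complexes $\SA_{\Pi_Q}\cong\Sym_\boxdot(\CP_Q\otimes\BoQ[u])$.
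\end{theorem}

\begin{lemma}\label{lem:size}
For every $x\in\CM$ and every $k$, the spaces $\HO^k(i_x^!\Ss)$ and $\HO^k(i_x^!\SA)$ have the same finite dimension.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_r$ be the distinct simple summands of $x$, and let $Q$ be as in Theorem \ref{thm:local}. For a complex $\SK$ on $\CM$, let $V(\SK)$ be the $\BoN^r$-graded space whose part of degree $\mm$ is the cohomology of the costalk at $\bigoplus_iF_i^{\oplus m_i}$. By \eqref{eq:conv}, $V$ is a symmetric monoidal functor. Define $P$ from $\CP_Q$ in the same way, using the costalks at the representations on which all arrows vanish.

Theorems \ref{thm:local} and \ref{thm:int} give isomorphisms of graded spaces
\[
V(\SA)\cong\Sym(P\otimes\BoQ[u]),\qquad V(\BPS_{\Alg})\cong\Sym(P).
\]
On the other hand, Theorem \ref{thm:free} and the classical PBW theorem for the free Lie superalgebra on $V(\CG)$ give $V(\BPS_{\Alg})\cong\Sym(V(\BPS_{\Lie}))$. Both $P$ and $V(\BPS_{\Lie})$ are finite-dimensional in each degree $\mm$ and vanish for $\mm=0$. Induction on $\mm$ shows that they have the same graded dimensions. Hence so do $V(\SA)$ and $V(\Ss)$.
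\end{proof}

\subsection{Independence of the PBW monomials}\label{sec:indep}
We need a standard lemma of Atiyah and Bott \cite[\S13]{AB83}, in the following form.

\begin{lemma}\label{lem:AB}
Let a torus $T$ act on a variety $Y$, with a subtorus $T'$ acting trivially. If $\alpha\in\HO^2(\B T)$ has nonzero restriction to $T'$, then multiplication by $\alpha$ is injective on $\HO^{\BM}_*(Y/T)$.
\end{lemma}

\begin{proof}
Split $T=T'\times T''$, so that $\HO^{\BM}_*(Y/T)=\HO^*(\B T')\otimes\HO^{\BM}_*(Y/T'')$, and consider the terms of highest degree in the first factor.
\end{proof}

\begin{proposition}\label{prop:indep}
Let $x=F_1\oplus\dots\oplus F_n$ be multiplicity-free. Then $\tilde\Phi$ induces an injection of stalks $\HO^*(i_x^*\Ss_n)\to\HO^*(i_x^*\SA)$.
\end{proposition}

\begin{proof}
For a nonempty $I\subset\{1,\dots,n\}$ put $x_I=\bigoplus_{i\in I}F_i$ and $T_I=\Aut(x_I)=(\BoC^*)^I$. Let
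\[
X_I\subset\bigoplus_{i,j\in I}\Ext^1(F_j,F_i)
\]
be the zero locus of the moment map. The summand $\Ext^1(F_j,F_i)$ has weight $t_i-t_j$, where the $t_i$ are the standard characters. For $i\neq j$ it has dimension $c_{ij}\coloneqq-\chi(F_i,F_j)$. By Theorem \ref{thm:local}, and because $X_I$ is a cone, the stalk of $\SA$ at $x_I$ is $H_I\coloneqq\HO^{\BM}_*(X_I/T_I)$ up to a shift. Let $u_I\in\HO^2(\B T_I)$ be the weight of $\CL$ at $x_I$.

In this proof $e_i$ denotes the generator of the \emph{stalk} of $\CG$ at $F_i$ given by the fundamental class. It has even degree. The stalk of $\CG^{\boxdot|I|}$ at $x_I$ is the span $W_I$ of the words $e_\sigma$, where $\sigma$ runs over the orderings of $I$. Let $L_I\subset W_I$ be the span of the Lie words. By Theorems \ref{thm:free} and \ref{thm:dec}, $\Phi^\psi$ embeds $W_I$ in $H_I$, in a single degree, and we regard it as a subspace. We omit the subscript when $I=\{1,\dots,n\}$. By \eqref{eq:conv} for stalks,
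\begin{equation}\label{eq:stalk}
\HO^*(i_x^*\Ss_n)=\bigoplus_\pi\bigotimes_{I\in\pi}\big(L_I\otimes\BoQ[u]\big),
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$.

\emph{Step 1: words are linear subspaces.} For an ordering $\sigma$ of $I$ put $E_\sigma\coloneqq\bigoplus_{i\leq_\sigma j}\Ext^1(F_j,F_i)$. The moment map vanishes on $E_\sigma$, since each of its terms pairs an arrow between distinct vertices with the opposite arrow. We claim that
\begin{equation}\label{eq:word}
e_\sigma=(-1)^{\sum_{i<_\sigma j}\psi(F_i,F_j)}\,[E_\sigma]\quad\text{in }H_I.
\end{equation}

By Lemma \ref{lem:flags}, the untwisted product is the pushforward of the fundamental class of the stack of flags whose $k$th subquotient lies in a small ball around $F_{\sigma(k)}$. Pulling back along $X_I\to X_I/T_I$ presents this stack as $Y/T_I$. Here $Y$ is smooth and connected, and it maps properly, injectively and equivariantly to an invariant neighbourhood of $0\in X_I$. The split flag is a fixed point of $Y$. By the description as a tower of vector bundles, its tangent space is isomorphic to $E_\sigma$ as a $T_I$-module.

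Choose a cocharacter which is positive on $t_i-t_j$ whenever $i<_\sigma j$. It has only nonnegative weights on this tangent space. So the coordinates on the negative weight spaces $\Ext^1(F_j,F_i)$, $i>_\sigma j$, vanish on $Y$. Thus $Y$ maps injectively to $E_\sigma$, which has the same dimension, and \eqref{eq:word} follows.

The stack $Y/T_I$ retracts onto $\B T_I$, so Chern classes on it are determined by weights at the split flag. If $I_1,\dots,I_l$ are disjoint and $w_j\in W_{I_j}$, the projection formula therefore gives
\begin{equation}\label{eq:linear}
(u^{k_1}w_1)\cdots(u^{k_l}w_l)=u_{I_1}^{k_1}\cdots u_{I_l}^{k_l}\cdot(w_1\cdots w_l),
\end{equation}
where the left side is the twisted Hall product.

\emph{Step 2: separating the blocks of a partition.} For a partition $\pi$, the closed embedding $X_\pi\coloneqq\prod_{I\in\pi}X_I\subset X$ gives an $\HO^*(\B T)$-linear pushforward $\iota_\pi\colon\bigotimes_{I\in\pi}H_I\to H$. Put
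\[
\Delta_\pi\coloneqq\prod_{\{i,j\}}(-1)^{\psi(F_i,F_j)}(t_i-t_j)^{c_{ij}},
\]
the product being over unordered pairs lying in different blocks. Each factor is symmetric in $i$ and $j$, by the choice of $\psi$. The linear subspace $E_\sigma\cap X_\pi=\prod_{I\in\pi}E_{\sigma|I}$ of $E_\sigma$ has as its class the product of its normal weights times $[E_\sigma]$. So \eqref{eq:word} gives
\begin{equation}\label{eq:split}
\Delta_\pi\cdot w=\iota_\pi(\delta_\pi w)\quad\text{for }w\in W,\qquad\text{where }\delta_\pi(e_\sigma)\coloneqq\bigotimes_{I\in\pi}e_{\sigma|I}.
\end{equation}

\emph{Step 3: two injections.} By Assumption \ref{a:det}, $u_I$ is nonzero on the scalars, which act trivially on $X_I$. Since $L_I$ lies in a single degree, Lemma \ref{lem:AB} shows that the map $L_I\otimes\BoQ[u]\to H_I$ sending $\ell\otimes u^k$ to $u_I^k\ell$ is injective.

The map $\iota_\pi$ is injective as well. Indeed, $X\smallsetminus X_\pi$ is covered by finitely many open sets, on each of which some coordinate of weight $t_i-t_j$ is invertible, with $i$ and $j$ in different blocks. On such a set $t_i-t_j$ acts by zero. By Mayer--Vietoris, a product of these weights kills $\HO^{\BM}_*((X\smallsetminus X_\pi)/T)$, and hence kills $\ker\iota_\pi$. But these weights are nonzero on the subtorus of blockwise scalars, which acts trivially on $X_\pi$. So Lemma \ref{lem:AB} gives $\ker\iota_\pi=0$.

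\emph{Step 4: conclusion.} Let $v=\sum_\pi v_\pi$ be a nonzero element of \eqref{eq:stalk}. Choose $\pi$ with $v_\pi\neq0$ and with as many blocks as possible. The map $\delta_\pi$ is the restriction of the algebra morphism which makes letters from different blocks commute. It therefore kills any product containing a Lie word whose letters meet two blocks of $\pi$. It sends a product of Lie words $\ell_I\in L_I$, $I\in\pi$, taken in any order, to $\bigotimes_I\ell_I$.

If $\pi'\neq\pi$ and $v_{\pi'}\neq0$, then $\pi'$ does not refine $\pi$, so some block of $\pi'$ meets two blocks of $\pi$. By \eqref{eq:linear} and \eqref{eq:split} we get $\Delta_\pi\cdot\tilde\Phi(v_{\pi'})=0$. By the same equations, $\Delta_\pi\cdot\tilde\Phi(v_\pi)$ is a nonzero multiple of the image of $v_\pi$ under
\[
\bigotimes_{I\in\pi}\big(L_I\otimes\BoQ[u]\big)\longrightarrow\bigotimes_{I\in\pi}H_I\xrightarrow{\ \iota_\pi\ }H.
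\]
This composite is injective by Step 3. Hence $\tilde\Phi(v)\neq0$.
\end{proof}

\subsection{Proof of the PBW theorem}

\begin{proof}[Proof of Theorem \ref{thm:pbw}]
Suppose that $\CK$ is a simple summand of the kernel of $\pH^{2k}(\tilde\Phi)$, with support $Z$, and let $x\in Z$ be general. By Lemma \ref{lem:supp}(2), $x$ is multiplicity-free, and $\CK$ is a summand of $\Ss_{n,k}$ for $n$ the length of $x$. The morphism $\CK[-2k]\to\SA$ vanishes on $\pH^{2k}$, so it factors through $\ptau^{<2k}\SA$. By the support condition defining the perverse t-structure, the stalk of $\ptau^{<2k}\SA$ at $x$ vanishes in degree $2k-\dim Z$. The stalk of $\CK[-2k]$ does not vanish in that degree. This contradicts Proposition \ref{prop:indep}, so $\tilde\Phi$ is injective on perverse cohomology.

By Theorem \ref{thm:dec} there is now an isomorphism $\SA\cong\Ss\oplus\SK$, where $\SK=\bigoplus_j\operatorname{coker}(\pH^j(\tilde\Phi))[-j]$. Lemma \ref{lem:size} shows that all costalks of $\SK$ vanish, and so $\SK=0$. Thus $\tilde\Phi$ is an isomorphism on perverse cohomology, and hence an isomorphism.
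\end{proof}

\end{document}
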